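\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
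\newcommand{\HBC}{H^{1,1}_{\mathrm{BC}}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title[Termination for non-algebraic K\"ahler varieties]{Termination of flips for non-algebraic K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,B)$ be a compact K\"ahler klt pair of any dimension with $K_X+B$ pseudo-effective. We prove that every $(K_X+B)$-MMP terminates, however the extremal rays are chosen, in two cases: (i) all nef line bundles on smooth models of $X$ are numerically trivial; (ii) $(X,B)$ has a minimal model without boundary which is a quasi-\'etale quotient of the product of an arbitrary complex torus and symplectic varieties with negative definite N\'eron--Severi lattices. In both cases the local volumes of all the models that can occur are uniformly bounded from below.
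\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Das, Hacon and P\u aun proved that a $\Q$-factorial compact K\"ahler dlt pair $(X,B)$ of dimension four with $K_X+B\sim_\Q M\geq 0$ has a log minimal model \cite[Theorem 1.1]{DHP24}. The existence problem has since been settled in every dimension. Hacon and Xie constructed the steps of the K\"ahler MMP \cite{HX26}. By the work of Hacon--Wang \cite{HW26} and Hu--Liu \cite{HL26}, together with the abundance theorem of \cite{OAI26a,OAI26b}, an MMP with scaling of a K\"ahler class ends with a good minimal model or a Mori fiber space.

What remains is termination when the rays are chosen freely. For K\"ahler fourfolds this is proved in \cite[Section 6]{DHP24} for effective pairs, and in \cite{OAI26c} without effectivity. In arbitrary dimension it is known for projective klt pairs with big boundary, by Hashizume \cite{Has26}, and for pairs on a projective hyperk\"ahler manifold, by Lehn and Pacienza \cite{LP16}.

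This article treats the K\"ahler varieties which are farthest from being projective. We say that a normal compact K\"ahler variety $X$ has \emph{numerical algebraic dimension zero} if every nef line bundle on every compact K\"ahler manifold bimeromorphic to $X$ has vanishing real first Chern class. Tori of algebraic dimension zero and very general hyperk\"ahler manifolds have this property, and so do their finite quotients and all modifications of these (Remark \ref{rmk:examples}). On such varieties we strengthen the existence of one terminating program to the termination of all of them.

\begin{theorem}\label{thm:main}
Let $(X,B)$ be a compact K\"ahler klt pair of any dimension such that $K_X+B$ is pseudo-effective. If $X$ has numerical algebraic dimension zero, then every $(K_X+B)$-MMP terminates. In particular, if $X$ is strongly $\Q$-factorial, then every choice of negative extremal rays leads in finitely many steps to a log terminal model $(X',B')$, and $K_{X'}+B'\sim_\Q 0$.
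\end{theorem}

We deduce this from the next theorem, in which the torus may have any algebraic dimension. The local volume $\hvol$ is recalled in \eqref{eq:hvol}.

\begin{theorem}\label{thm:product}
Let $(X,B)$ be a compact K\"ahler klt pair with a log terminal model $(Y,0)$. Assume that $Y$ has a quasi-\'etale cover $T\times S_1\times\dots\times S_l$, where $T$ is a complex torus (possibly a point), $l\geq 0$, and each $S_j$ is an irreducible symplectic variety with negative definite N\'eron--Severi lattice.
\begin{enumerate}
\item There are $\delta>0$ and an integer $r>0$ with the following property. If $(X',B')$ is obtained from $(X,B)$ by any finite sequence of MMP steps, then $\hvol(x,X',B')\geq\delta$ for all $x\in X'$, and all log discrepancies of $(X',B')$ lie in $\frac1r\Z$.
\item Every $(K_X+B)$-MMP terminates.
\end{enumerate}
\end{theorem}

Here is an outline of the proof of Theorem \ref{thm:product}. Han, Qi and Zhuang \cite{HQZ25} bound the local volumes along an MMP of general type by means of one big divisor whose singularities do not get worse along the program. Such a bound makes the log discrepancies discrete \cite{XZ21}. Termination then follows from Shokurov's argument \cite{Sho04} and Landi's recent proof of the semicontinuity of minimal log discrepancies \cite{Lan26}. We carry these local results over to analytic germs, and we replace sections of divisors by solutions of Monge--Amp\`ere equations.

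The main difficulty is to find a substitute for the big divisor. On the symplectic factors there is a big class which is trivial on all curves, and the MMP does not affect it. On the torus there may be no such class. Even a torus $T$ of algebraic dimension zero can contain abelian subvarieties, and $T/\{\pm1\}$ then contains rational curves. We therefore let the class depend on the model $X'$. A K\"ahler form on $X'$ determines a flat metric on $T$, which may be extremely degenerate. We rescale this metric along a flag of subtori, so that its volume is at least one and the Lelong numbers in its class are bounded. We then show that the rescaled class is still mildly singular on $X'$, by comparing the potential of the K\"ahler form with its maxima along the subtori of the flag.

\begin{remark}\label{rmk:scope}
The statement one would like is termination for all effective dlt pairs, and we do not prove it. Our argument needs klt singularities, and it does not apply to Calabi--Yau factors.

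Theorem \ref{thm:main} is also slightly weaker than the same statement for algebraic dimension zero. The proof gives that statement too, unless there is an irreducible symplectic variety of algebraic dimension zero with degenerate N\'eron--Severi lattice (Remark \ref{rmk:syz}). The hyperk\"ahler SYZ conjecture predicts that there is none. We do not assume it.
\end{remark}

The article has three parts. Part 1 fixes notation and states the results that we quote. Part 2 deals with arbitrary K\"ahler klt pairs: Section 3 derives termination from a bound on local volumes, and Section 4 gives a way to obtain such a bound. In Part 3 we study currents on tori (Section 5), and then prove Theorem \ref{thm:product} (Section 6) and Theorem \ref{thm:main} (Section 7).

\part{Preliminaries}

\section{Preliminaries}

For K\"ahler varieties, pairs, Bott--Chern classes and their positivity we follow \cite[Section 2]{DHP24}. Boundaries are effective $\Q$-divisors. A \emph{divisor over $X$} is a prime divisor $P$ on a projective resolution of $X$. Its center is $c_X(P)$, and its log discrepancy is $A_{X,B}(P)$, or $A_X(P)$ if $B=0$. We use adjunction and inversion of adjunction for plt pairs \cite[Section 5.4]{KM98}. Their proofs rest on relative Kawamata--Viehweg vanishing and apply to analytic spaces.

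\subsection{Minimal model programs}

\begin{definition}\label{def:mmp}
An \emph{MMP step} for a compact K\"ahler klt pair $(X,B)$ is a diagram
\[
X\xrightarrow{\ f\ }Z\xleftarrow{\ f^+\ }X^+
\]
of projective bimeromorphic morphisms of normal varieties with the following properties: $X^+$ is K\"ahler, $f$ is not an isomorphism, $f^+$ contracts no divisor, $-(K_X+B)$ is $f$-ample, and $K_{X^+}+B^+$ is $f^+$-ample. Here $B^+$ is the push-forward of $B$. The step is a \emph{flip} if $f$ contracts no divisor. A \emph{$(K_X+B)$-MMP} is any sequence of steps starting from $(X,B)$.
\end{definition}

Let $F\subset X$ and $F^+\subset X^+$ be the preimages of the set over which $f$ is not an isomorphism. Then $X\setminus F\cong X^+\setminus F^+$. By the negativity lemma (cf.\ \cite[Lemma 3.38]{KM98}),
\begin{equation}\label{eq:monotone}
A_{X^+,B^+}(P)\geq A_{X,B}(P),
\end{equation}
with strict inequality if $c_X(P)\subset F$, or equivalently $c_{X^+}(P)\subset F^+$.

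A variety is \emph{strongly $\Q$-factorial} if every reflexive sheaf of rank one on it has an invertible reflexive power. Suppose that $X$ is strongly $\Q$-factorial and that $K_X+B$ is pseudo-effective but not nef. By \cite{HX26}, negative extremal rays exist, and each of them gives a step with $X^+$ strongly $\Q$-factorial.

A \emph{log terminal model} of $(X,B)$ is a bimeromorphic map $X\dashrightarrow Y$ to a $\Q$-factorial compact K\"ahler variety which extracts no divisor, such that $K_Y+B_Y$ is nef and $A_{Y,B_Y}(E)>A_{X,B}(E)$ for every contracted prime divisor $E$.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{HW26}, \cite[Theorem 1.1]{HL26}}]\label{thm:gmm}
A compact K\"ahler klt pair with $K_X+B$ pseudo-effective has a log terminal model $(Y,B_Y)$ with $K_Y+B_Y$ semiample.
\end{theorem}

We also need a special case of the transcendental base-point-free theorem.

\begin{theorem}[\cite{HX26}]\label{thm:bpf}
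Let $S$ be a compact K\"ahler klt variety with $K_S\sim_\Q0$. Then every nef and big class on $S$ is the pull-back of a K\"ahler class by a bimeromorphic morphism to a normal variety.
\end{theorem}

\subsection{Currents}
All currents are closed, real and of type $(1,1)$, and $\{\Theta\}$ denotes the class of $\Theta$. We normalize $dd^c$ so that $dd^c\log|z|=[z=0]$.

Let $Q$ be a compact K\"ahler manifold, $\Theta$ a positive current on $Q$, and $P$ a divisor over $Q$. We write $\nu_P(\Theta)$ for the generic Lelong number along $P$ of the pull-back of $\Theta$. We use the same notation for quasi-psh functions, and we extend it linearly to differences of positive currents. For a pseudo-effective class $\beta$ put
\[
\tau(Q,\beta)=\sup\{\nu(\Theta,x)\ :\ x\in Q,\ \Theta\in\beta,\ \Theta\geq0\}<\infty .
\]
Let $b$ be a smooth form in $\beta$, and let $c>0$ satisfy $c\,\tau(Q,\beta)<1$. The uniform version of Skoda's theorem \cite{Zer01} says that
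\begin{equation}\label{eq:skoda}
\sup\Big\{\int_Qe^{-2c\varphi}\,dV\ :\ \varphi\text{ is $b$-psh},\ \max\varphi=0\Big\}<\infty .
\end{equation}

\begin{lemma}\label{lem:valuative}
Let $\varphi,\psi$ be quasi-psh functions on $Q$ such that $e^{2c(\psi-\varphi)}$ is integrable, where $c>0$. Then $c\,(\nu_P(\varphi)-\nu_P(\psi))\leq A_Q(P)$ for every $P$. In particular, $\nu_P(\Theta)\leq\tau(Q,\beta)A_Q(P)$ for every positive $\Theta\in\beta$.
\end{lemma}

\begin{proof}
Work near a very general point of $P=\{w=0\}$. There $\varphi\leq\nu_P(\varphi)\log|w|+O(1)$ and $\psi=\nu_P(\psi)\log|w|+\chi$, where $\chi$ is quasi-psh with Lelong number zero at that point. So $|w|^{2a}e^{2c\chi}$ is locally integrable for
\[
a=A_Q(P)-1-c\,(\nu_P(\varphi)-\nu_P(\psi)).
\]
Every power of $e^{-\chi}$ is integrable near the point. By H\"older's inequality, so is $|w|^{2a\lambda}$ for every $0<\lambda<1$. Hence $a\geq-1$. The last assertion follows from \eqref{eq:skoda} with $\psi=0$.
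\end{proof}

\begin{lemma}\label{lem:extension}
Let $\rho:W\to V$ be a bimeromorphic morphism from a compact K\"ahler manifold to a normal variety. Let $R$ be the sum of a positive current and an $\R$-divisor on $W$. Assume that $\{R\}\in\rho^*\HBC(V)$ and that $\nu_P(R)\geq0$ for every prime divisor $P\subset W$ which is not $\rho$-exceptional. Then $R\geq0$.
\end{lemma}

\begin{proof}
Write $R=\rho^*b+dd^cu$, where $b$ is a smooth form with local potentials and $u\in L^1(W)$. By Siu's decomposition, $R$ is positive outside the exceptional locus. So $u$ defines a $b$-psh function on $V$ outside an analytic set of codimension at least two. As $V$ is normal, this function extends to a $b$-psh function $u'$ on $V$ \cite{GR56}. Then $R=\rho^*(b+dd^cu')\geq0$.
\end{proof}

\subsection{Varieties with trivial canonical class}
A normal compact K\"ahler variety $S$ with canonical singularities is \emph{irreducible symplectic} if it has a reflexive symplectic form $\sigma$ which generates the algebra of reflexive forms on every quasi-\'etale cover of $S$.

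\begin{theorem}[{\cite[Theorem A]{BGL22}}]\label{thm:bb}
A compact K\"ahler klt variety with $K_Y\sim_\Q0$ has a quasi-\'etale cover which is the product of a torus, irreducible symplectic varieties, and irreducible Calabi--Yau varieties of dimension at least three. The factors of the last kind have $h^2(\OO)=0$, and so they are projective.
\end{theorem}

Let $S$ be irreducible symplectic of dimension $2m$. We recall some facts from \cite{BL22}. The space $H^2(S,\Q)$ is a pure Hodge structure with $h^{2,0}=1$, and its real $(1,1)$-part is $\HBC(S)$. It carries the rational Beauville--Bogomolov form $q$, which is non-degenerate and compatible with the Hodge decomposition. The form $q$ has exactly one positive direction on $\HBC(S)$, it is positive on K\"ahler classes, and $\beta^{2m}$ is a fixed positive multiple of $q(\beta)^m$. If $q$ is positive on some class of $\NS(S)$, then $S$ is projective.

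\begin{lemma}\label{lem:symplectic}
Let $\omega$ be a K\"ahler class on $S$. Let $\alpha\in\HBC(S)$ be orthogonal to $\NS(S)$, with $q(\alpha)\geq0$ and $q(\alpha,\omega)>0$. Then $\alpha$ is nef and has degree zero on every curve.
\end{lemma}

\begin{proof}
Integration over a curve is a rational functional which kills $\sigma$. So it is given by pairing with a class in $\NS(S)_\Q$, and it kills $\alpha$.

It is now enough to show that $\omega+t\alpha$ is K\"ahler for all $t\geq0$. Otherwise let $t$ be the first value for which this fails. Then $\omega+t\alpha$ is nef, and it is big because $q(\omega+t\alpha)>0$. The morphism given by Theorem \ref{thm:bpf} is not an isomorphism. Its fibers are Moishezon, so it contracts a curve $C$. Then $0=(\omega+t\alpha)\cdot C=\omega\cdot C$, which is absurd.
\end{proof}

\begin{remark}\label{rmk:examples}
Let $Q$ be a torus of algebraic dimension zero, or a hyperk\"ahler manifold with negative definite N\'eron--Severi lattice. Let $L$ be a nef line bundle on a modification of $Q$. The push-forward of $c_1(L)$ is a modified nef integral class. It is semipositive in the first case, and it satisfies $q\geq0$ in the second \cite{Bou04}. In both cases it vanishes. So $c_1(L)$ is the class of an exceptional divisor, which is anti-effective by the negativity lemma and hence zero. Thus $Q$ has numerical algebraic dimension zero. The property clearly passes to modifications and to finite quotients.
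\end{remark}

\part{Local volumes on K\"ahler varieties}

\section{A criterion for termination}

Let $(X,B)$ be an analytic klt pair of dimension $n\geq2$. For a subvariety $V\subsetneq X$, let $\mld(V)$ be the least log discrepancy of a divisor with center $V$, and put $\mld(X)=0$. For $x\in X$ put
\begin{equation}\label{eq:hvol}
\hvol(x,X,B)=\inf_\fa\ \lct(X,B;\fa)^n\,e(\fa).
\end{equation}
Here $\fa$ runs over the $\fm_x$-primary ideals and $e(\fa)$ is the multiplicity. For algebraic pairs this is the usual local volume \cite{Liu18}. We need analytic versions of the following two results.

\begin{theorem}\label{thm:algebraic}
Let $(\cX,\cB)$ be a complex algebraic klt pair of dimension $N$.
\begin{enumerate}
\item \textup{(\cite{Lan26})} The function $\mld$ is lower semicontinuous on the closed points of $\cX$.
\item \textup{(\cite[Corollary 1.4]{XZ21})} The Cartier index at a point $o$ of a $\Q$-Cartier Weil divisor is at most $N^N/\hvol(o,\cX,\cB)$.
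\end{enumerate}
\end{theorem}

\subsection{Analytic germs as slices of algebraic germs}
The use of Popescu's theorem below follows \cite[Section 4]{HW26}. Instead of approximating the germ, we keep the total space of the resulting family.

\begin{lemma}\label{lem:slice}
Let $x\in(X,B)$ be an analytic klt germ and $W_0\to X$ a projective modification. There is a log resolution $p:W\to X$ dominating $W_0$, with
\[
K_W+\sum(1-a_j)E_j=p^*(K_X+B),
\]
such that $p^{-1}(x)$ is a union of some of the $E_j$ and the $E_j$ include any given prime divisor of $W_0$. Moreover, there are an algebraic klt germ $o\in(\cX,\cB)$ of some dimension $n+m$, a log resolution $\cW\to\cX$ with crepant boundary $\sum(1-a_j)\cE_j$, and holomorphic germs $t_1,\dots,t_m$ vanishing at $o$, such that the following hold near the fiber over $o$.
\begin{enumerate}
\item The divisor $\sum\cE_j+\sum\operatorname{div}(t_i)$ on $\cW$ is reduced with simple normal crossings. We have $W=\{t_1=\dots=t_m=0\}$ and $E_j=\cE_j\cap W$, and the fiber over $o$ is $p^{-1}(x)$.
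\item $\dim c_\cX(\cE_j)\leq\dim c_X(E_j)+m$.
\item The germs $\cX_i=\{t_{i+1}=\dots=t_m=0\}\subset\cX$ are normal. With the boundaries $\cB_i$ given by adjunction, $(\cX_i,\cB_i+\cX_{i-1})$ is plt, and $(\cX_0,\cB_0)=(X,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Noether normalization $\Lambda=\CC\{z_1,\dots,z_n\}\subset\OO_{X,x}$. Write a generator of a Cartier multiple $k(K_X+B)$ as $\phi\,(dz_1\wedge\dots\wedge dz_n)^{\otimes k}$. We regard projective modifications of the germ as projective $\Lambda$-schemes. After blowing up $\fm_x$, we may assume that the fiber of $W_0$ is a divisor.

Choose a nonzero $h\in\Lambda$, vanishing at the origin and on the given prime divisor, such that over $\{h\neq0\}$ the scheme $W_0$ is \'etale and $\phi$ is a unit. Let $W\to W_0$ be a log resolution of $\{h=0\}$ which is an isomorphism elsewhere, and let the $E_j$ be the components of $\{h=0\}$ on $W$.

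By Popescu's theorem \cite[Tag 07GC]{Stacks}, $\Lambda$ is a filtered colimit of smooth $\CC[z]$-algebras. So our data descend to the spectrum $\cU$ of one of these algebras. We get a function $h$ on $\cU$, a projective morphism $\cW\to\cU$ which is \'etale over $\{h\neq0\}$, locally principal subschemes $\cE_j$ whose union is $\{h=0\}$, and a unit $\phi$ on the complement of this union.

The homomorphism $\OO(\cU)\to\Lambda$ is a germ of a holomorphic section $s$ of $\cU\to\CC^n$. Complete $z$ to \'etale coordinates $(z,y_1,\dots,y_m)$ at $s(0)$, and put $t_i=y_i-y_i(s(z))$. Then $W$ is the complex subspace $\{t_1=\dots=t_m=0\}$ of $\cW$.

Let $w\in p^{-1}(x)$. Since $W$ is smooth, the embedding dimension of $\cW$ at $w$ is at most $n+m$. On the other hand, $w$ is a limit of points of $W\cap\{h\neq0\}$, and $\cW$ has dimension $n+m$ at those points. So $\cW$ is smooth at $w$, and the $dt_i$ are independent there. As $\sum E_j$ has simple normal crossings, we obtain the normal crossings assertion in (1). After shrinking $\cU$ and discarding the components which miss the connected fiber $p^{-1}(x)$, we may assume that $(\cW,\sum\cE_j)$ is log smooth and $\cW$ is connected.

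Let $\cW\to\cX\to\cU$ be the Stein factorization, and let $o$ be the image of the fiber. The image of $\cE_j$ in $\cU$ meets $\{t_1=\dots=t_m=0\}$ in the image of $E_j$. This proves (2).

The form $\phi\,(dz\wedge dy)^{\otimes k}=\phi\,(dz\wedge dt)^{\otimes k}$ has its zeros and poles on $\bigcup\cE_j$. Restricting to $W$, we see that its divisor is $k\sum(a_j-1)\cE_j$. So $\sum(1-a_j)\cE_j$ is the crepant pull-back of its image $\cB$. If $a_j>1$, then $E_j$ is exceptional, and so is $\cE_j$ by (2). Hence $\cB\geq0$ and $(\cX,\cB)$ is klt.

Finally, $\{t_m=0\}\subset\cW$ is smooth, connected near the fiber, and not exceptional. By (1) the pair $(\cX,\cB+\cX_{m-1})$ is plt. So $\cX_{m-1}$ is normal, and $\{t_m=0\}$ is a log resolution of the klt pair $(\cX_{m-1},\cB_{m-1})$. We repeat this $m$ times. The last germ $\cX_0$ is normal, finite over $\CC^n$, and bimeromorphically dominated by $W$. Therefore it is $X$, and (3) follows.
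\end{proof}

\begin{proposition}\label{prop:lsc}
Let $(X,B)$ be a compact analytic klt pair. For every $a\in\R$ the set $\{x:\mld(x)\leq a\}$ is closed analytic. It contains a subvariety $V$ if and only if $\mld(V)+\dim V\leq a$. In particular $\mld(x)\leq n$ for all $x$.
\end{proposition}

\begin{proof}
For $x$ in a dense Zariski open subset of $V$ we have
\begin{equation}\label{eq:generic}
\mld(x)=\mld(V)+\dim V.
\end{equation}
As in the algebraic case \cite{Amb99}, this follows from generic smoothness over $V$ of the strata of a log resolution on which the preimage of $V$ is a divisor. By Noetherian induction, it remains to prove that $\mld(x)\leq\mld(V)+\dim V$ for every $x\in V$.

Suppose that $V\neq X$. Apply Lemma \ref{lem:slice} at $x$, so that $E_1$ is a local component of a divisor computing $\mld(V)$. Consider any divisor over $\cX$ with center $o$. Its center on $\cW$ lies in every $\{t_i=0\}$ and in some $\cE_j$ with $p(E_j)=x$. So its log discrepancy is at least $a_j+m\geq\mld(x)+m$. By Theorem \ref{thm:algebraic}(1) and the algebraic case of \eqref{eq:generic},
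\[
\mld(x)+m\leq\mld(o)\leq a_1+\dim c_\cX(\cE_1)\leq\mld(V)+\dim V+m .
\]
If $V=X$, we use $\mld(o)\leq n+m$ instead.
\end{proof}

\subsection{Denominators of log discrepancies}
We have no bound on the number $m$ in Lemma \ref{lem:slice}, so we need the sharp adjunction inequality for local volumes. It is due to Liu and Zhuang \cite{LZ21} in the algebraic case. We check that it holds for analytic germs.

\begin{lemma}\label{lem:adjunction}
Let $o\in(V,\Delta+S)$ be an analytic plt germ of dimension $N\geq2$, where $S=\{t=0\}$ is a Cartier divisor through $o$. Let $\Delta_S$ be the different. Then
\[
\frac{\hvol(o,V,\Delta)}{N^N}\geq\frac{\hvol(o,S,\Delta_S)}{(N-1)^{N-1}} .
\]
\end{lemma}

\begin{proof}
We omit $\Delta$ and $\Delta_S$ from the notation for thresholds and discrepancies. Let $\fa$ be $\fm_o$-primary, and let $u$ be the coordinate on $\CC$. Consider the ideal $\tilde\fa_k=\sum_j(\fa^k:t^j)\,u^j$ on $V\times\CC$, and let $\fb_k$ be its restriction to $S\times\CC$. The $\fb_k$ form a graded family, and $\fb_k$ has the same colength as $\fa^k$. By the equality of volume and multiplicity \cite{Cut14},
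\begin{equation}\label{eq:mult}
\lim_{k\to\infty}e(\fb_k)/k^N=e(\fa).
\end{equation}

We claim that $k\lct(\fb_k)\leq\lct(\fa)$. Let $\lambda<\lct(\fb_k)$ and $0<\ve<1$. By inversion of adjunction, the pair
\[
\big(V\times\CC,\ \Delta\times\CC+(1-\ve)\{t=wu\}+\lambda\,\tilde\fa_k\big)
\]
is klt at $(o,0)$ for $w=0$. Apply inversion of adjunction once more, to $\{w=0\}$ in the total space of this family. The members with $w\neq0$ are identified by rescaling $u$, so the pair is also klt at $(o,0)$ for $w=1$. Now let $\ve\to0$ and restrict to $\{t=u\}\cong V$. We find that $(V,\Delta+\lambda\fa^k)$ is lc, which proves the claim.

Take a log resolution $S'\to S$ of the pair and of the finitely many ideals $(\fa^k:t^j)\OO_S$. On $S'\times\CC$ the ideal $\fb_k$ is locally monomial. So its threshold is computed by a valuation
\[
\sum f_ju^j\longmapsto\min_j\,(v(f_j)+\mu j),
\]
where $\mu>0$ and $v$ is a multiple of a divisorial valuation centered at $o\in S$. Normalize it to take the value $1$ on $\fb_k$. Then $\lct(\fb_k)=A(v)+\mu$. Counting colengths gives $e(\fb_k)\geq\vol(v)/\mu$, where $\vol(v)$ is the volume of the family of valuation ideals of $v$. Applying \eqref{eq:hvol} and \cite{Cut14} to those ideals gives $A(v)^{N-1}\vol(v)\geq\hvol(o,S,\Delta_S)$. By the inequality of arithmetic and geometric means,
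\[
\lct(\fb_k)^Ne(\fb_k)\geq\frac{(A(v)+\mu)^N}{A(v)^{N-1}\mu}\,\hvol(o,S,\Delta_S)\geq\frac{N^N}{(N-1)^{N-1}}\,\hvol(o,S,\Delta_S).
\]
The lemma now follows from the claim and \eqref{eq:mult}.
\end{proof}

\begin{proposition}\label{prop:denominators}
Let $(X,B)$ be an analytic klt pair of dimension $n$ with $bB$ integral, where $b$ is a positive integer. Assume that $\hvol(x,X,B)\geq\delta>0$ for all $x\in X$. Then all log discrepancies of $(X,B)$ lie in $\frac1r\Z$, where $r=b\cdot\lfloor n^n/\delta\rfloor!$.
\end{proposition}

\begin{proof}
Let $P$ be a divisor over $X$. Apply Lemma \ref{lem:slice} at a point of $c_X(P)$, with $E_1$ a local component of $P$. By part (3) of that lemma and Lemma \ref{lem:adjunction}, we have $N^N/\hvol(o,\cX,\cB)\leq n^n/\delta$, where $N=n+m$. By part (2), $b\cB$ is integral. So $r(K_\cX+\cB)$ is Cartier at $o$ by Theorem \ref{thm:algebraic}(2). Hence $rA_{X,B}(P)=rA_{\cX,\cB}(\cE_1)$ is an integer.
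\end{proof}

\subsection{Termination}
The next proof is Shokurov's \cite{Sho04}, adapted to the K\"ahler case.

\begin{proposition}\label{prop:termination}
A sequence of flips of compact K\"ahler klt pairs $(X_i,B_i)$ is finite if, for some integer $r>0$, all the log discrepancies of all the pairs lie in $\frac1r\Z$.
\end{proposition}

\begin{proof}
Suppose that the sequence is infinite. Let $F_i\subset X_i$ and $F_i^+\subset X_{i+1}$ be the flipping and flipped loci. Let $a_i$ be the least log discrepancy of a divisor centered in $F_i$. Then $a_i\leq n$ by Proposition \ref{prop:lsc}, so the $a_i$ take finitely many values. After dropping finitely many flips, we find numbers $a$ and $d$ such that $a_i\geq a$ for all $i$, and such that for infinitely many $i$ the set $F_i$ contains a subvariety $C_i$ of dimension $d$ with $\mld(C_i)=a$.

Consider the compact analytic sets $V_i=\{x\in X_i:\mld(x)\leq a+d\}$. By \eqref{eq:monotone}, every subvariety of $F_i^+$ has $\mld>a$. So Proposition \ref{prop:lsc} gives $\dim(V_{i+1}\cap F_i^+)<d$. Put $U_i=V_i\setminus F_i\cong V_{i+1}\setminus F_i^+$. Then the restriction map
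\[
H_{2d}(V_{i+1},\R)\longrightarrow H^{\mathrm{BM}}_{2d}(U_i,\R)
\]
to Borel--Moore homology is injective.

Let $N_i\subset H_{2d}(V_i,\R)$ be the span of the classes of $d$-dimensional subvarieties. Taking strict transforms, we see that $N_i$ and $N_{i+1}$ have the same image in $H^{\mathrm{BM}}_{2d}(U_i,\R)$. Thus $\dim N_{i+1}\leq\dim N_i$. Whenever $C_i$ exists, it lies in $V_i$. Its class is nonzero because $X_i$ is K\"ahler, and it restricts to zero on $U_i$. So $\dim N_i$ drops infinitely often, which is impossible.
\end{proof}

\section{Mass concentration}

The following variant of Demailly's method \cite{Dem93} replaces the count of sections in \cite{HQZ25}.

\begin{proposition}\label{prop:mass}
Let $p:W\to X$ be a surjective, generically finite morphism of degree $k$ from a compact K\"ahler manifold to a normal K\"ahler variety of dimension $n$. Let $\beta$ be a nef class and $R$ a positive current on $W$ such that $\beta+\{R\}\in p^*\HBC(X)$. Let $\fa\subset\OO_{X,x}$ be $\fm_x$-primary, and let $c>0$ satisfy $kc^ne(\fa)<\beta^n$. Then there is a positive current $\Theta\in\beta$ such that
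\[
\nu_P(\Theta)+\nu_P(R)\geq c\,\ord_P(\fa)\qquad\text{for every divisor $P$ over $W$.}
\]
\end{proposition}

\begin{proof}
Assume first that $\beta$ contains a K\"ahler form $b$. Choose $f_1,\dots,f_n$ generating a reduction of $\fa$. They define a finite map $f:U\to\mathbb B$ of degree $e(\fa)$ from a neighborhood of $x$ to a ball, with $f^{-1}(0)=\{x\}$. If the ball is small, then $b+R=dd^cg$ on $p^{-1}(U)$ for a psh function $g$. Let $K\subset W$ be the preimage of a smaller concentric closed ball. For $\ve>0$ put
\[
\psi_\ve=\tfrac c2\log(|f\circ p|^2+\ve).
\]
The total mass of $(dd^c\psi_\ve)^n$ on $p^{-1}(U)$ is at most $kc^ne(\fa)<\beta^n$. By Yau's theorem \cite{Yau78}, there is a K\"ahler form $b+dd^c\varphi_\ve$ with $\max\varphi_\ve=0$ and
\[
(b+dd^c\varphi_\ve)^n>(dd^c\psi_\ve)^n\qquad\text{on }K.
\]

At each point of $K$ the form $b+dd^c\varphi_\ve-dd^c\psi_\ve$ therefore has a positive eigenvalue. Since $R\geq0$, the function $g+\varphi_\ve-\psi_\ve$ is strictly subharmonic, or identically $-\infty$, on a small disc in the corresponding direction. So it attains its maximum over $K$ on the boundary. There it is bounded above by a constant $C$ independent of $\ve$. Let $\varphi$ be an $L^1$ limit of a subsequence of the $\varphi_\ve$ as $\ve\to0$. Then $g+\varphi\leq c\log|f\circ p|+C$ in the interior of $K$, and $\Theta=b+dd^c\varphi$ has the required property.

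In general, let $\omega$ be a K\"ahler class on $X$. As $p^*\omega$ is big, we can write $p^*\omega=\kappa+\{R_1\}$ with $\kappa$ K\"ahler and $R_1\geq0$. Apply the first case to $\beta+\ve\kappa$ and $R+\ve R_1$, and let $\Theta$ be a weak limit of the resulting currents as $\ve\to0$. The inequality passes to the limit because $\nu_P$ is upper semicontinuous.
\end{proof}

\part{MMP for non-algebraic varieties}

\section{Currents on tori}

Let $T$ be a complex torus of dimension $d>0$ and $h$ a flat K\"ahler form on $T$. We identify flat forms with their classes. For a subtorus $T'$ write
\[
h=h_{T'}+h_{T'}^\perp,
\]
where $h_{T'}$ is the pull-back of $h$ by the orthogonal projection onto $\Lie T'$. Then $h_{T'}^\perp$ is pulled back from a flat K\"ahler form on $T/T'$. Subquotients of $T$ are always given the forms induced in this way. The \emph{slope} of a nonzero subquotient $T''$ is
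\[
\mu(T'')=\vol(T'')^{1/\dim T''},\qquad\text{where }\vol(T'')=\int_{T''}\frac{h^{\dim T''}}{(\dim T'')!}.
\]
Note that $\vol(T)=\vol(T')\vol(T/T')$.

The first lemma is a transcendental form of Philippon's zero estimate \cite{Phi86}; see also \cite{Nak96}.

\begin{lemma}\label{lem:zero}
If $\mu(T')\geq\mu(T)$ for all nonzero subtori $T'$, then $\tau(T,h)\leq(d+1)!\,\mu(T)$.
\end{lemma}

\begin{proof}
We use Demailly's self-intersection inequality \cite[Theorem 1.7]{Dem92}, which on a torus says the following. Let $\Theta\in h$ be a positive current such that $\{x:\nu(\Theta,x)\geq a\}$ has codimension at least $s$. Suppose that $\nu(\Theta,\cdot)\geq a'>a$ along a subvariety $V$ of codimension $s$. Then
\begin{equation}\label{eq:demailly}
(a'-a)^s\int_Vh^{d-s}\leq\int_Th^d .
\end{equation}

Let $\varphi$ be an $h$-psh function with Lelong number $(d+1)\lambda>0$ at some point. By Siu's theorem, the sets $Z_j=\{x:\nu(\varphi,x)\geq j\lambda\}$ for $1\leq j\leq d+1$ form a decreasing chain of nonempty proper analytic subsets. So $\dim Z_j=\dim Z_{j+1}$ for some $j$. Let $V$ be a component of $Z_{j+1}$ of this dimension, and let $T'\neq T$ be the identity component of its stabilizer.

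Only finitely many translates of $V$ lie in $Z_j$. Hence
\[
\Sigma=\bigcap_{v\in V}(Z_j-v)
\]
is a finite union of cosets of $T'$. Finitely many points $v_1,\dots,v_k\in V$ suffice in this intersection. The function $\psi=\max_i\varphi(\,\cdot+v_i)$ is $h$-psh, and $\nu(\psi,x)=\min_i\nu(\varphi,x+v_i)$. This number is less than $j\lambda$ outside $\Sigma$, and it is at least $(j+1)\lambda$ on $T'$. Let $s$ be the codimension of $T'$. Then \eqref{eq:demailly} gives
\[
\lambda^s\mu(T)^{d-s}\leq\lambda^s\int_{T'}h^{d-s}\leq d!\,\mu(T)^d .
\]
Thus $\lambda\leq d!\,\mu(T)$.
\end{proof}

The next lemma removes the summand $h_{T'}$ from the class of a current. The resulting change in the singularities is controlled by the geometry of $T'$ alone.

\begin{lemma}\label{lem:max}
Let $Q=T\times N$, where $N$ is a compact K\"ahler manifold, and let $\xi\in H^{1,1}(N,\R)$. Let $T'\subset T$ be a nonzero subtorus. For every positive current $\Theta\in h+\xi$ there is a positive current $\Theta'\in h_{T'}^\perp+\xi$, pulled back from $T/T'\times N$, such that
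\[
0\leq\nu_P(\Theta)-\nu_P(\Theta')\leq\tau(T',h)\,A_Q(P)
\]
for every divisor $P$ over $Q$. In particular,
\begin{equation}\label{eq:tower}
\tau(T,h)\leq d\,\tau(T',h)+\tau(T/T',h).
\end{equation}
\end{lemma}

\begin{proof}
Represent $\xi$ by a smooth form and write $\Theta=h+\xi+dd^c\varphi$. Put
\[
\varphi'(t,y)=\max_{t'\in T'}\varphi(t+t',y).
\]
This function is upper semicontinuous because $T'$ is compact. As $h$ is translation invariant, $\varphi'$ is $(h+\xi)$-psh. It is also $T'$-invariant. The form $h_{T'}$ vanishes on flat local slices orthogonal to $T'$. Restricting to these slices, we see that $\Theta'=h_{T'}^\perp+\xi+dd^c\varphi'$ is the pull-back of a positive current. Since $\varphi'\geq\varphi$, we have $\nu_P(\Theta')\leq\nu_P(\Theta)$.

On almost every orbit of $T'$, the function $\varphi-\varphi'$ is $h$-psh with maximum zero. By \eqref{eq:skoda} and Fubini's theorem, $e^{2c(\varphi'-\varphi)}$ is integrable on $Q$ whenever $c\,\tau(T',h)<1$. Lemma \ref{lem:valuative} now gives the upper bound. For \eqref{eq:tower}, let $N$ be a point and let $P$ be the divisor obtained by blowing up a point of $T$.
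\end{proof}

We now rescale $h$. The flag that we use is the analog, for complex subtori, of the slope filtration of a Euclidean lattice \cite{Gra84}.

\begin{proposition}\label{prop:flag}
Put $C_d=d^3(d+1)!$. For every flat K\"ahler form $h$ on $T$ there are subtori $0\subsetneq T_1\subsetneq\dots\subsetneq T_s=T$ and numbers $\mu_1,\dots,\mu_s>0$ such that:
\begin{enumerate}
\item $\tau(T_i,h)\leq C_d\,\mu_i$ for all $i$;
\item the flat K\"ahler form $\theta=\sum_i\mu_i^{-1}h_{T_i}$ satisfies $\int_T\theta^d\geq1$ and $\tau(T,\theta)\leq C_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
A Euclidean lattice has only finitely many sublattices of bounded covolume. So, starting from $T_0=0$, we can choose $T_i/T_{i-1}$ to be a nonzero subtorus of $T/T_{i-1}$ of least slope. Call this slope $\mu_i$. The slope of $T_{i+1}/T_{i-1}$ is a weighted geometric mean of $\m_{}$\unskip$\mu_i$ and $\mu_{i+1}$, so $\mu_i\leq\mu_{i+1}$. By Lemma \ref{lem:zero}, $\tau(T_i/T_{i-1},h)\leq(d+1)!\,\mu_i$.

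Let $h_j=h_{T_j}-h_{T_{j-1}}$, and let $h'=\sum c_jh_j$ with all $c_j>0$. Then $h'$ induces $c_jh$ on $T_j/T_{j-1}$. Repeated use of \eqref{eq:tower} gives
\[
\tau(T_i,h')\leq d\,(d+1)!\sum_{j\leq i}c_j\mu_j .
\]
Taking $h'=h$ proves (1). For $h'=\theta$ we have $c_j=\sum_{i\geq j}\mu_i^{-1}$, so that $1\leq c_j\mu_j\leq d$. This bounds $\tau(T,\theta)$. Finally,
\[
\int_T\theta^d=d!\prod_j(c_j\mu_j)^{\dim T_j/T_{j-1}}\geq1.\qedhere
\]
\end{proof}

\section{Uniform bounds along the MMP}

\begin{proof}[Proof of Theorem \ref{thm:product}]
We may assume that $n=\dim X\geq2$. Write $S=\prod S_j$, and let $\pi:T\times S\to Y$ be the given cover, of degree $k$. Fix a projective resolution $N\to S$ and put $Q=T\times N$. The constants $C_1,C_2,\dots$ below depend only on these data and on $(X,B)$.

We have $K_Y\sim_\Q0$. Therefore
\[
K_X+B\sim_\Q M=\sum_E m_EE,\qquad m_E=A_Y(E)-A_{X,B}(E)>0,
\]
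where $E$ runs over the prime divisors contracted by $X\dashrightarrow Y$. Let $(X',B')$ be obtained from $(X,B)$ by finitely many steps, and let $M'$ be the push-forward of $M$. For every divisor $P'$ over $X$,
\[
A_Y(P')=A_{X,B}(P')+\ord_{P'}(M)=A_{X',B'}(P')+\ord_{P'}(M').
\]
The threshold $\lct(X,B;M)$ is positive. Together with \eqref{eq:monotone}, this gives
\begin{equation}\label{eq:compare}
\ord_{P'}(M')\leq A_Y(P')\leq C_1A_{X',B'}(P').
\end{equation}

Resolve the map $Q\dashrightarrow X'$ by a compact K\"ahler manifold $W$. We obtain a bimeromorphic morphism $\rho:W\to Q$ and a generically finite morphism $p:W\to X'$ of degree $k$. Let $W\to\widetilde X\to X'$ be the Stein factorization of $p$. For a divisor $P$ over $W$ put $A(P)=A_{T\times S}(P)$. If $P$ lies above a divisor $P'$ over $X'$ with ramification index $e$, then $A(P)=eA_Y(P')$, because $\pi$ is quasi-\'etale. Since $S$ is canonical, and by \eqref{eq:compare},
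\begin{equation}\label{eq:upper}
A_Q(P)\leq A(P),\qquad\ord_P(p^*M')\leq A(P).
\end{equation}
A prime divisor on $\widetilde X$ which is exceptional over $Q$ lies above one of the divisors $E$. So, if $C_2\geq A_Y(E)/m_E$ for all $E$, then
\begin{equation}\label{eq:lower}
A(P)\leq C_2\ord_P(p^*M')\quad\text{for every $P\subset\widetilde X$ exceptional over $Q$.}
\end{equation}

We say that a class $\beta$ on $Q$ is \emph{$C$-controlled} if there is a positive current $R$ on $W$ such that
\[
\rho^*\beta+\{R\}\in p^*\HBC(X')\qquad\text{and}\qquad\nu_P(R)\leq CA(P)\ \text{ for all $P$.}
\]
Positive linear combinations of controlled classes are controlled, with the corresponding combination of the constants.

We begin with the symplectic factors. As $\NS(S_j)$ is negative definite, its orthogonal complement in $\HBC(S_j)$ contains a class $\alpha_j$ with $q(\alpha_j)>0$. By Lemma \ref{lem:symplectic}, after a change of sign, $\alpha_j$ is nef and trivial on curves. The class $\alpha=\sum\alpha_j$ on $S$ has the same two properties, and $v_0=\alpha^{\dim S}>0$. We also write $\alpha$ for its pull-backs. If $S$ is a point, we put $\alpha=0$ and $v_0=1$.

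\begin{claim}\label{clm:alpha}
The class $\alpha$ is $C_3$-controlled.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:alpha}]
Let $\alpha_Y\in\HBC(Y)$ be the trace of $\alpha$ under $\pi$. On a Galois closure of $\pi$ it becomes a sum of conjugates of $\alpha$, one of which is $\alpha$ itself. So $\alpha_Y$ is trivial on curves, and $\pi^*\alpha_Y-\alpha$ is nef. Fix a positive current $R_0$ on $Q$ in the latter class, independently of $X'$.

The pull-back of $\alpha_Y$ to a common resolution of $Y$ and $X'$ is trivial on curves. Since $X'$ has rational singularities, this class descends to $X'$ \cite[Lemma 3.3]{HP16}. We take $R=\rho^*R_0$. The bound on $\nu_P(R)$ follows from Lemma \ref{lem:valuative} and \eqref{eq:upper}.
\end{proof}

We turn to the torus, and assume for now that $d=\dim T>0$. Choose a K\"ahler form $\omega$ on $X'$ and put $\Omega=\rho_*p^*\omega$. This is a positive current on $Q$, and
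\[
\rho^*\Omega=p^*\omega+[D]
\]
for an effective $\rho$-exceptional $\R$-divisor $D$. Thus $\nu_P(\Omega)=\ord_P(D)$ for all $P$. Since $b_1(N)=0$, we can write $\{\Omega\}=h+\xi$, where $h$ is a flat form on $T$ and $\xi$ is a class on $N$. As $\{\Omega\}$ is big, so is its restriction to a general fiber of $Q\to N$. Hence $h$ is a K\"ahler form.

\begin{claim}\label{clm:torus}
For every nonzero subtorus $T'\subset T$, the class $h_{T'}$ is $C_2\tau$-controlled, where $\tau=\tau(T',h)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:torus}]
Let $\Omega'\in\{\Omega\}-h_{T'}$ be the current given by Lemma \ref{lem:max}. Put
\[
R=\rho^*\Omega'-[D]+C_2\tau\,[p^*M'].
\]
Then $R+\rho^*h_{T'}$ lies in the class $p^*\{\omega+C_2\tau M'\}$, and
\[
\nu_P(R)=C_2\tau\ord_P(p^*M')-\big(\nu_P(\Omega)-\nu_P(\Omega')\big).
\]
By Lemma \ref{lem:max} and \eqref{eq:upper}, the term in parentheses lies between $0$ and $\tau A(P)$. In particular $\nu_P(R)\leq C_2\tau A(P)$ for all $P$.

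It remains to show that $R$ is positive. Let $P\subset W$ be a prime divisor which is not exceptional over $\widetilde X$. If $P$ is not a component of $D$, then clearly $\nu_P(R)\geq0$. If it is a component of $D$, then $\nu_P(R)\geq0$ by \eqref{eq:lower}. So Lemma \ref{lem:extension}, applied to $W\to\widetilde X$, shows that $R+\rho^*h_{T'}\geq0$. As $h_{T'}$ is smooth, it follows that $\nu_P(R)\geq0$ for \emph{all} prime divisors $P\subset W$. But $R$ is the sum of a positive current and a divisor, so $R\geq0$ by Siu's decomposition.
\end{proof}

Let $\theta$ be the form that Proposition \ref{prop:flag} associates with $h$. By Claim \ref{clm:torus}, it is $dC_dC_2$-controlled. If $T$ is a point, we put $\theta=0$. In both cases the class $\beta=\theta+\alpha$ on $Q$ is nef, it is $C_4$-controlled by some current $R$, and $\beta^n\geq v_0$.

Let $\Theta\in\beta$ be a positive current. Apply Lemma \ref{lem:max} with $\theta$ in place of $h$ and with $T'=T$. Then apply Lemma \ref{lem:valuative} to the resulting current in the fixed class $\alpha$. We obtain
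\begin{equation}\label{eq:lelong}
\nu_P(\Theta)\leq\big(C_d+\tau(Q,\alpha)\big)A_Q(P)\leq C_5A(P).
\end{equation}

Now let $x\in X'$, let $\fa$ be $\fm_x$-primary, and let $c>0$ satisfy $kc^ne(\fa)<v_0$. Every positive current in $\rho^*\beta$ is pulled back from $Q$. So Proposition \ref{prop:mass} and \eqref{eq:lelong} give
\[
c\,\ord_P(\fa)\leq(C_4+C_5)A(P)
\]
for all $P$. Divide by the ramification index and use \eqref{eq:compare}. With $C_6=C_1(C_4+C_5)$, we find that $\lct(X',B';\fa)\geq c/C_6$. Therefore
\[
\hvol(x,X',B')\geq\frac{v_0}{kC_6^n}.
\]
Together with Proposition \ref{prop:denominators}, this proves (1).

A divisor contracted by a step is covered by curves on which $M'$ is negative, so it is a component of $M'$. Hence only finitely many steps of an MMP contract divisors. Now (2) follows from (1) and Proposition \ref{prop:termination}.
\end{proof}

\section{MMP in numerical algebraic dimension zero}

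Numerical algebraic dimension zero implies algebraic dimension zero, since a nonconstant meromorphic function defines a morphism from a modification onto $\mathbb P^1$. It also passes to finite covers, by taking norms of nef line bundles. Indeed, a sum of nef classes on a compact K\"ahler manifold vanishes only if each summand does.

\begin{lemma}\label{lem:factors}
Let $Y$ be a compact K\"ahler klt variety of numerical algebraic dimension zero with $K_Y\sim_\Q0$. Then $Y$ has a quasi-\'etale cover $T\times\prod S_j$ as in Theorem \ref{thm:product}, and $T$ has no nonzero abelian variety as a quotient.
\end{lemma}

\begin{proof}
The cover in Theorem \ref{thm:bb} has algebraic dimension zero, so it does not map onto a projective variety of positive dimension. This excludes Calabi--Yau factors and abelian quotients of $T$. It also shows that each $\NS(S_j)$ is negative semi-definite.

Suppose that $\NS(S_j)$ is degenerate, and let $\lambda\neq0$ lie in its radical. By the signature of $q$, we have $q(\lambda,\omega)\neq0$ for a K\"ahler class $\omega$. So $\lambda$ or $-\lambda$ is nef by Lemma \ref{lem:symplectic}. This contradicts the hypothesis.
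\end{proof}

To remove the boundary we use an argument with ages, in the spirit of \cite{KL09}.

\begin{lemma}\label{lem:canonical}
A variety $Y$ as in Lemma \ref{lem:factors} has canonical singularities.
\end{lemma}

\begin{proof}
Let $\widehat Y\to Y$ be the Galois closure of $T\times\prod S_j\to Y$, with group $G$. It is quasi-\'etale, and it is dominated by a product of quasi-\'etale covers of the factors. Hence $H^1(\widehat Y,\Q)=H^1(T,\Q)$, the vector fields on $\widehat Y$ are those of $T$, and the reflexive forms on $\widehat Y$ are generated by the $1$-forms of $T$ and the symplectic forms $\sigma_j$.

We first show that $G$ preserves $\eta=\bigwedge_j\sigma_j^{\dim S_j/2}$. The span of the $\sigma_j$ consists of the $2$-forms killed by all vector fields, so it is $G$-stable. A form $\sum c_j\sigma_j$ has maximal rank exactly when all the $c_j$ are nonzero. So $G$ permutes the lines $\CC\sigma_j$. It therefore suffices to show that $g^*\sigma_j=\sigma_j$ whenever $g\in G$ preserves $\CC\sigma_j$.

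Let $H_j=\NS(S_j)^\perp\subset H^2(S_j,\Q)$, viewed inside $H^2(\widehat Y,\Q)$. It contains no nonzero Hodge class. So a nonzero Hodge substructure of $H_j$ contains $\sigma_j$, and its orthogonal complement in $H_j$ is then zero. In other words, $H_j$ is simple. Both $H_j$ and $g^*H_j$ contain $\sigma_j$, so they are equal. The real span of $H_j$ contains a nonzero nef class by Lemma \ref{lem:symplectic}, and the average of this class under $g$ is nonzero. Thus the $g$-invariant part of $H_j$ is nonzero, and so it is all of $H_j$. This gives $g^*\sigma_j=\sigma_j$.

Now let $P$ be a divisor over $Y$, and let $\widehat P$ be a divisor over $\widehat Y$ above it, with ramification index $e$. Then $A_{\widehat Y}(\widehat P)=eA_Y(P)$. Let $g$ be the generator of the inertia group which multiplies a suitable local equation of $\widehat P$ by $\exp(2\pi\sqrt{-1}/e)$. Let $\exp(2\pi\sqrt{-1}\,a_i)$, with $0\leq a_i<1$, be the eigenvalues of $g$ on the holomorphic $1$-forms. Integrate a basis of eigenforms near a general point of the center of $\widehat P$. We get eigenfunctions $z_i$, which are flat coordinates on $T$, and $\ord_{\widehat P}(z_i)\geq ea_i$. The pair $(\widehat Y,\sum\{z_i=0\})$ is lc, so
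\[
A_Y(P)\geq\sum a_i .
\]
If all the $a_i$ vanish, then $g$ preserves the generator $\eta\wedge\bigwedge dz_i$ of $K_{\widehat Y}$. Then $e$ divides $A_{\widehat Y}(\widehat P)$, and $A_Y(P)\geq1$.

It remains to exclude the case $0<\sum a_i<1$. In this case $(g^*-1)H^1(T,\Q)$ is the first cohomology of a nonzero quotient torus $T''$ of $T$. No sum $a_i+a_{i'}$ of nonzero terms with $i\neq i'$ is an integer. So the $g$-invariant part of $H^2(T'',\Q)$ is of type $(1,1)$. By averaging, its real span contains a K\"ahler class. Hence $T''$ is an abelian variety, contrary to Lemma \ref{lem:factors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:gmm}, the pair $(X,B)$ has a log terminal model $(Y,B_Y)$ with $K_Y+B_Y$ semiample. Since $Y$ has algebraic dimension zero, $K_Y+B_Y\sim_\Q0$.

We claim that $B_Y=0$. Choose a rational $\ve>0$ such that $(Y,(1+\ve)B_Y)$ is klt. Apply Theorem \ref{thm:gmm} to this pair, and let $Y_1$ be the resulting model. Then $K_{Y_1}+B_{Y_1}\sim_\Q0$, and the pairs $(Y,B_Y)$ and $(Y_1,B_{Y_1})$ are crepant. The divisor $K_{Y_1}+(1+\ve)B_{Y_1}\sim_\Q\ve B_{Y_1}$ is semiample, so $B_{Y_1}=0$. A component $P$ of $B_Y$ would now satisfy $A_{Y_1}(P)=A_{Y,B_Y}(P)<1$. This contradicts Lemma \ref{lem:canonical} for $Y_1$, and the claim follows.

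By Lemma \ref{lem:factors}, Theorem \ref{thm:product} applies. Hence every $(K_X+B)$-MMP terminates. If $X$ is strongly $\Q$-factorial, then the program can be continued along any negative extremal ray until $K_{X'}+B'$ is nef. By \eqref{eq:monotone} the result is a log terminal model. Finally, $K_{X'}+B'$ is numerically trivial by hypothesis, and it is $\Q$-linearly equivalent to the effective divisor $M'$ of Section 6. So $M'=0$ and $K_{X'}+B'\sim_\Q0$.
\end{proof}

\begin{remark}\label{rmk:syz}
In the proof of termination, only the last paragraph of the proof of Lemma \ref{lem:factors} uses more than algebraic dimension zero. This justifies the second half of Remark \ref{rmk:scope}.
\end{remark}

\end{document}
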